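\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Commensurability of alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complement of a hyperbolic alternating knot $K$ shares no finite cyclic cover with the complement of another knot. Hence $K$ is the only knot in its commensurability class unless it has hidden symmetries. We show that it has none if it admits a reduced alternating diagram without bigons.
\end{abstract}

\section{Introduction}

Two knots in $S^3$ are \emph{commensurable} if their complements have homeomorphic finite covers, and \emph{cyclically commensurable} if both covers can be chosen cyclic. These homeomorphisms, as well as equivalences of knots, are required to preserve the ambient orientation. A \emph{hidden symmetry} of a hyperbolic knot is an isometry between finite covers of its complement that is not the lift of an isometry of the complement.

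Reid and Walsh \cite{RW} proved that a hyperbolic $2$-bridge knot is commensurable with no other knot, and conjectured that a commensurability class contains at most three hyperbolic knots. Boileau, Boyer, Cebanu and Walsh \cite{BBCW1} proved the conjecture for knots without hidden symmetries. They showed that two such knots, if commensurable, are cyclically commensurable. Describing commensurability classes thus involves two problems: which knots are cyclically commensurable with another knot, and which knots have hidden symmetries.

The first problem contains that of finding the hyperbolic knots with a lens space surgery. By \cite{BBCW1}, the knots in question are fibred and chiral. Hyperbolic alternating knots have no lens space surgery \cite{DR,OS}, but this only settles the problem when the knot has neither periods nor free periods. We solve it for all alternating knots.

\begin{Theorem}\label{t:cyclic}
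Let $K$ be a hyperbolic alternating knot. Every knot cyclically commensurable with $K$ is equivalent to $K$. In particular, if $K$ has no hidden symmetries, it is the only knot in its commensurability class.
\end{Theorem}

As for the second problem, Neumann and Reid conjectured (see \cite{NR,BBCW2}) that the only knots with hidden symmetries are the figure-eight knot and the two dodecahedral knots of \cite{AR}. All three are alternating. Further knots with hidden symmetries were found by DeBlois, Gharagozlou and Hoffman \cite{DGH}. On the other hand, hidden symmetries have been excluded for non-arithmetic $2$-bridge knots \cite{RW} and for certain highly twisted knots \cite{HMW}, and knot complements covering reflection orbifolds are studied in \cite{BBCW2}. Our second result concerns diagrams with no twisting at all, that is, Conway's basic polyhedra.

\begin{Theorem}\label{t:hidden}
Let $K$ be a hyperbolic knot admitting a reduced alternating diagram without bigons. Then $K$ has no hidden symmetries, and it is the only knot in its commensurability class.
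\end{Theorem}

This applies, for example, to the weaving knots $W(p,q)$ with $p,q\ge3$ coprime.

Let us comment on the hypotheses. Theorem~\ref{t:cyclic} fails for the non-alternating $(-2,3,7)$-pretzel knot, which has lens space surgeries. The two dodecahedral knots are commensurable, so the word ``cyclically'' cannot be omitted, and neither can the condition on bigons in Theorem~\ref{t:hidden}. We do not determine whether the three classical examples are the only alternating knots with hidden symmetries.

The proof of Theorem~\ref{t:cyclic} starts from the fact, established in \cite{BBCW1}, that a second knot in the class gives a special surgery on the quotient of $K$ by a cyclic group of symmetries. This forces the torsion of the quotient to have non-negative coefficients. We then read the symmetries on an alternating diagram and find a negative coefficient. The technique of excluding a coincidence of covers by making the resulting symmetry visible was used by Paoluzzi \cite{P} for cyclic branched covers. The description of symmetries by means of flypes is due to Costa and Quach Hongler \cite{CQ1,CQ2} and to Boyle \cite{Bo1,Bo2}; we prove the version that we need.

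For Theorem~\ref{t:hidden} the forced symmetry is a rotation of order three of the horoball pattern. We analyse such patterns by the method of Adams \cite{A3}, and compare the outcome with inequalities that come from the Wirtinger relations.

Section~\ref{s:necklaces} describes the symmetries and Section~\ref{s:torsion} contains the facts on Alexander polynomials. They are combined in Section~\ref{s:proof1} to give Theorem~\ref{t:cyclic}. Horoball patterns are treated in Section~\ref{s:horoballs}, and Theorem~\ref{t:hidden} is proved in Section~\ref{s:proof2}.

\section{Symmetries of alternating knots and necklaces}\label{s:necklaces}

From now on $K$ is an oriented hyperbolic alternating knot and $\Gamma\subset\mathrm{PSL}_2(\C)$ is its group. Its reduced alternating diagrams are prime \cite{Me}. The orientation preserving isometries of $S^3\setminus K$ extend to $S^3$. Those that preserve the orientation of $K$ form a finite cyclic group $Z$, which acts freely on $K$ and is conjugate into $SO(4)$; see \cite{BBCW1}. An \emph{axis} of $Z$ is the fixed circle of a non-trivial element.

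\begin{Lemma}\label{l:distinct}
The Wirtinger generators of a reduced alternating diagram of $K$ have pairwise distinct fixed points in $\C\cup\{\infty\}$.
\end{Lemma}

\begin{proof}
Any two arcs of a reduced alternating diagram of a prime knot are distinguished by some Fox colouring \cite{BGMMP}, so the generators are distinct. They are conjugate in $\Gamma$, and two conjugate parabolics with the same fixed point are equal because its stabiliser is abelian.
\end{proof}

\begin{definition}
A \emph{necklace of length $m\ge2$} is a reduced alternating diagram obtained by placing two-string tangles $T_1,\dots,T_m$ cyclically in an annulus and joining the two right ends of each to the two left ends of the next. Each $T_i$ is required to contain at least one crossing. The \emph{girdle} $A$ is the trivial knot encircling the two strands in a gap between consecutive tangles. The necklace is \emph{coherent} if these strands run in the same direction.
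\end{definition}

The girdle does not depend on the gap, so each gap provides a disc bounded by $A$ and meeting $K$ twice.

\begin{Proposition}\label{p:necklace}
Assume that $Z$ is not generated by elements having fixed points. Then $K$ is represented by a coherent necklace of some length $m$ such that, up to conjugation, $Z$ preserves the girdle $A$ and its orientation. Moreover, $Z$ cyclically permutes $n$ discs with disjoint interiors, each bounded by $A$ and meeting $K$ twice, where $2\le n\le m$. The stabiliser of a disc is trivial, or is generated by an involution whose axis meets the disc once.
\end{Proposition}

\begin{proof}
Let $\psi$ generate $Z$ and let $D$ be a reduced alternating diagram. Call an orientation preserving homeomorphism of $S^3$ \emph{flat} if it respects the projection sphere and the crossing balls; it may exchange the two sides of the sphere. By the flyping theorem \cite{MT}, $\psi$ is isotopic, as a map of pairs, to a composition $f$ of flypes and flat homeomorphisms. Both respect the checkerboard colouring determined by the crossings.

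We use the canonical decomposition of \cite{QW}, recalled in \cite[\S2]{CQ1}. There is a unique minimal family of disjoint circles, each meeting $D$ in four points, that cuts $D$ into \emph{twisted bands} and \emph{jewels}. A twisted band presents $D$ as a necklace, whose tangles are the crossings of the band and the discs complementary to it. Every flype that is not flat moves a crossing along the twisted band containing it, and is flat on the other pieces. We can therefore assume that $f$ permutes the pieces and is flat on the jewels. The pieces are the vertices of a tree, so $f$ preserves a piece or exchanges the sides of one of the circles.

In the latter case $f$ permutes the four points of $K$ on the circle by a $4$-cycle, since it preserves the orientation of $K$. It also preserves the two pairings of these points given by the black arcs and the white arcs of the circle. This is impossible, because a $4$-cycle preserves only one pairing.

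Suppose that $f$ preserves a jewel. Collapsing the complementary discs to points gives a $4$-valent graph in $S^2$, and $K$ gives a circuit running once along each edge. The map $f$ induces a colour preserving map $\theta$ of $S^2$, which we may take to be an isometry of finite order. Its powers shift the edges along the circuit, and only the identity preserves an edge. Let $U$ be the complement in $S^3$ of $K$ and of balls around the vertices. We may take $f|_U$ to be the suspension of $\theta$, exchanging the two poles exactly when $\theta$ reverses orientation.

If $f^j$ fixes a point of $U$, then $\psi^j$ has a fixed point. Indeed, with that point as base point, $f^j$ acts on $\Gamma$ as conjugation by a lift of $\psi^j$ to $\mathbb H^3$. A power of this lift centralises the image of $\pi_1(U)$, which is non-elementary by Lemma~\ref{l:distinct}. So the lift has finite order, and it fixes a point.

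The hypothesis now shows that $\theta$ reverses orientation, and $\psi^2$ has a fixed point. Choose $j$ odd so that the order of $\theta^j$ is a power of two. If $\theta^j$ is a reflection, its mirror meets a face. Then $\psi^j$ has a fixed point too, contrary to the hypothesis. Otherwise the underlying surface of $S^2/\langle\theta^j\rangle$ is a projective plane. The circuit descends to a closed curve running once along each edge of the quotient graph. This curve is the boundary modulo $2$ of the black faces. However, it lifts to a path joining a point to its image under a generator of $\langle\theta^j\rangle$, which reverses orientation. So the curve is non-trivial modulo $2$, a contradiction.

Hence $f$ preserves a twisted band. Let $A$ be the girdle of the corresponding necklace and $m$ its length. A flype in this band can be performed by rotating the meridian discs of the solid torus $S^3\setminus A$. So we can assume that $f$ preserves $A$ and permutes the discs in the gaps up to isotopy. The link $K\cup A$ is augmented alternating, hence hyperbolic \cite{A2}, and $f$ is isotopic to an isometry of its complement. This isometry extends to a periodic map of $(S^3,K)$ isotopic to $\psi$. By Mostow rigidity and the geometrisation of finite group actions it is conjugate to $\psi$, and we replace $\psi$ by it.

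The punctured discs have totally geodesic representatives \cite{A1}, any two of which are disjoint or equal, and $Z$ permutes them. Consider one orbit, of size $n\le m$. As $\psi$ has no fixed point, it preserves the orientation of $A$, and hence the sides and the cyclic order of the discs. The stabiliser of a disc acts freely on its two points of $K$, so it is trivial or acts by a half-turn. In particular $n\ge2$.

Finally, a subarc of $K$ that is a fundamental domain for $Z$ joins a point to its image under a generator. Its algebraic intersection number with the union of the $n$ discs is therefore prime to $n$. It follows that $\mathrm{lk}(K,A)\ne0$, so the necklace is coherent.
\end{proof}

\section{Alexander polynomials of necklaces and of quotients}\label{s:torsion}

Let $M$ be a compact orientable $3$-manifold bounded by tori, with $H_1(M)$ free abelian and written multiplicatively. Its torsion $\tau(M)$ is the Alexander polynomial $\Delta_M$ if $b_1(M)\ge2$, and the power series $\Delta_M(x)/(1-x)$ if $H_1(M)=\langle x\rangle$. We write $\doteq$ for equality up to a monomial and a root of unity, and $\ord$ for the lowest exponent of a Laurent polynomial. We need three standard facts; see \cite{T} for the first two and \cite{Mc} for the third.

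\begin{itemize}
\item[(T1)] If $M'$ is a Dehn filling of $M$ of the same kind, and its core has class $c\ne1$, then $\tau(M)$ specialises to $(1-c)\tau(M')$.
\item[(T2)] The torsion of a finite cyclic cover of $M$ specialises to the product of the $\chi\cdot\tau(M)$. Here $\chi$ runs over the characters of the covering group and acts by $h\mapsto\chi(h)h$.
\item[(T3)] If $b_1(M)\ge2$, the span of $\Delta_M$ in the grading given by a cohomology class is at most the Thurston norm of that class.
\end{itemize}

For a coherent necklace, (T1) and (T3) give
\[
\Delta_{K\cup A}(t,s)\doteq F_0(t)+sF_1(t),\qquad F_0,F_1\ne0,
\]
where $t$ and $s$ are the meridians of $K$ and $A$. By the symmetry of the Alexander polynomial, $F_0$ and $F_1$ have the same span.

\begin{Proposition}\label{p:gap}
If $K$ is fibred and is represented by a coherent necklace of length $m$, then $|\ord F_1-\ord F_0|\ge m$.
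\end{Proposition}

\begin{proof}
Since $K$ is fibred, each block of the Seifert graph consists of two vertices joined by several edges of the same sign \cite{Mu2}. Two of the Seifert circles go round the necklace. Each $T_i$ contains a path of the Seifert graph joining them, because the diagram is prime. Two such paths form a cycle, so they lie in one block and are single edges. Passing to the mirror image if necessary, we assume that this block is positive.

Let $\sigma$ be a positive crossing between the two strands, and let $\nabla(T)$ be the Conway polynomial of the closure of a tangle $T$. The Seifert surfaces of the closures of $T_i$ and $T_i\sigma$ are Murasugi sums of fibre surfaces of $(2,k)$-torus links. The second has one more band in a positive summand. Leading terms multiply under these sums (see \cite{Cr}), so
\[
\nabla(T_i)=\varepsilon z^d+\text{lower terms},\qquad
\nabla(T_i\sigma)=\varepsilon z^{d+1}+\text{lower terms}
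\]
for some $d$ and some sign $\varepsilon$.

Put $z=q^{-1}-q$. Modulo the Conway skein relations, coherently oriented tangles form an algebra with basis $1,\sigma$, in which $\sigma-\sigma^{-1}=z$. It has two characters, with $\alpha(\sigma)=q^{-1}$ and $\beta(\sigma)=-q$. Checking on the basis gives
\begin{gather*}
\alpha(T)=\nabla(T\sigma)+q\nabla(T),\qquad
\beta(T)=\nabla(T\sigma)-q^{-1}\nabla(T),\\
(q+q^{-1})\nabla(T)=\alpha(T)-\beta(T).
\end{gather*}
Thus $\ord\alpha(T_i)=-d-1$ and $\ord\beta(T_i)\ge-d+1$. For $T=T_1\cdots T_m$ we get $\ord\beta(T)-\ord\alpha(T)=2e$ with $e\ge m$. The substitution $q\mapsto-q^{-1}$ exchanges $\alpha(T)$ and $\beta(T)$, so they have the same span.

Let $K_j$ be the closure of $T\sigma^{2j}$. By the above, for $|j|$ large the span of $(1+t)\Delta_{K_j}$ in $t=q^2$ is $|2j+e|$ plus a constant. On the other hand, $K_j$ is obtained by surgery on $A$, and (T1) gives $(1+t)\Delta_{K_j}\doteq F_0+t^{\pm2j}F_1$. Letting $j$ tend to $+\infty$ and to $-\infty$, we find $|\ord F_1-\ord F_0|=e$.
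\end{proof}

Let $X$ be the exterior of the union of $K$ and the axes of $Z$, and let $\bar X=X/Z$.

\begin{Proposition}\label{p:positive}
Assume that $K$ is cyclically commensurable with an inequivalent knot. Then $K$ is fibred and $Z$ has at most one axis. If there is an axis, $K$ is a closed braid around it. Moreover, up to an overall sign, all the coefficients of $\tau(\bar X)$ are non-negative.
\end{Proposition}

\begin{proof}
The first assertion is contained in \cite[Theorems 1.7 and 1.8]{BBCW1}.

If there is no axis, then $K/Z$ generates the fundamental group of the lens space $S^3/Z$, so $H_1(\bar X)\cong\Z$. By \cite[Theorem 4.6]{BBCW1}, $\bar X$ has a second filling that is a lens space or $S^3$. A manifold with two L-space fillings has a torsion whose coefficients are $0$ or $1$ \cite[Proposition 1.4]{RR}.

If there is an axis, the quotient of its exterior is a solid torus $V$. The knot $K/Z$ has a non-trivial surgery in $V$ that gives a solid torus \cite[Theorem 1.8]{BBCW1}, so it is a $1$-bridge braid \cite{G}. This means that it is isotopic to the union of a chord of a meridian disc and an arc in $\partial V$ transverse to the meridians. The exterior of the chord is a handlebody. Its group is free on generators $x,y$ dual to the two halves of the disc, and the interior of the arc spells a positive word $W$ in them.

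The manifold $\bar X$ is obtained by attaching a $2$-handle along the boundary of a neighbourhood of the arc in $\partial V$. The relator is $Wxy^{-1}W^{-1}(x^{-1}y)^{\pm1}$, and the exponent is $+1$ because $b_1(\bar X)=2$. So $\pi_1(\bar X)=\langle x,y\mid xWy=yWx\rangle$. Let $W_x,W_y$ be the abelianised Fox derivatives of $W$. Using $W-1=(x-1)W_x+(y-1)W_y$, we see that the derivative of the relation with respect to $x$ is
\[
1+(x-y)W_x-yW=(1-y)(1+xW_x+yW_y).
\]
Hence $\tau(\bar X)\doteq1+xW_x+yW_y$, whose coefficients are non-negative.
\end{proof}

\section{Proof of Theorem~\ref{t:cyclic}}\label{s:proof1}

The figure-eight knot is the only arithmetic knot \cite{R}, so we may set it aside. The second assertion of the theorem follows from the first and \cite[Theorem 1.4]{BBCW1}.

Suppose that $K$ is cyclically commensurable with an inequivalent knot, so that Proposition~\ref{p:positive} applies. The polynomial $\Delta_K$ is monic, and its coefficients are non-zero and alternate in sign \cite{Mu1}. An alternating knot whose first two coefficients have the same absolute value is a torus knot \cite{N}. The torsion of the exterior of $K$ is therefore
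\begin{equation}\label{e:k}
\tau_K=1-kt+O(t^2),\qquad k\ge1.
\end{equation}
In particular $Z$ is not trivial.

\medskip\noindent\emph{Case 1: $Z$ is generated by elements with fixed points.}
Then $Z$ is a group of rotations about its unique axis $C$, and $H_1(\bar X)$ is generated by the meridians $t$ and $u$ of $K/Z$ and $C/Z$. Write $\tau(\bar X)=p_0(u)+p_1(u)t+\cdots$, with non-negative coefficients and $p_0\ne0$. By (T1) and (T2),
\[
\prod_{\zeta^{|Z|}=1}\tau(\bar X)(t,\zeta)\doteq(1-t^\ell)\tau_K,\qquad \ell=|\mathrm{lk}(K,C)|\ge1.
\]
The factor with $\zeta=1$ is an integer polynomial dividing the right-hand side, so $p_0(1)=1$. Hence $p_0$ is a monomial, and we may take $p_0=1$. The coefficient of $t$ on the left is then $\sum_\zeta p_1(\zeta)\ge0$. This contradicts \eqref{e:k}.

\medskip
In the remaining cases Proposition~\ref{p:necklace} applies. The girdle $A$ is not an axis, since $K$ is not a closed $2$-braid. So $Z$ acts freely on $A$. The quotient of the exterior of $A$ is a solid torus, and the $n$ discs project to a meridian disc $\bar D$. Either $Z$ has order $n$ and acts freely, or it has order $2n$ and one axis $C$.

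Let $\bar E$ be the exterior of $A/Z$ in $\bar X$. In both cases $\bar D\cap\bar E$ is a disc with two holes. A basis of $H_1(\bar E)$ consists of the meridian $t$ of $K/Z$, the meridian $u$ of $C/Z$ if present, and a curve $\bar s$ on the boundary of the solid torus crossing $\bar D$ once. By (T3),
\[
\tau(\bar E)\doteq f_0+\bar sf_1,
\]
where $f_0$ and $f_1$ involve only $t$ and $u$. If $c$ is the class of $A/Z$ in $H_1(\bar X)$, then in that group $\partial\bar D=c^n$ and $\bar s=c^r$, with $r$ prime to $n$. The meridian $s$ of $A$ projects to $\bar s^n(\partial\bar D)^{-r}$.

\medskip\noindent\emph{Case 2: $Z$ has order $n$.}
Here $\partial\bar D=t^2$ and $H_1(\bar X)=\langle x\rangle$, with $t=x^n$ and $c=x^2$. As $t$ and $c$ generate, $n$ is odd. Put $\varphi_0=f_0(x^n)$ and $\varphi_1=x^{2r}f_1(x^n)$. By (T1) and (T2),
\[
(1-x^2)\tau(\bar X)\doteq\varphi_0+\varphi_1,\qquad
\Delta_{K\cup A}\doteq\varphi_0^n+s\varphi_1^n.
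\]
The order of $\varphi_i^n$ in $t$ equals the order of $\varphi_i$ in $x$. By Proposition~\ref{p:gap}, the orders of $\varphi_0$ and $\varphi_1$ differ by at least $m\ge n$. They are not congruent modulo $n$, so they differ by more than $n$. Hence, for some integers $a_0\ne0$ and $a_1$,
\[
(1-x^2)\tau(\bar X)\doteq a_0+a_1x^n+O(x^{n+1}).
\]
Setting $s=1$ gives $(1-t^2)\tau_K\doteq(a_0+a_1t)^n+O(t^2)$. By \eqref{e:k} we may take $a_0=1$, and then $na_1=-k$. Since $n$ is odd, $\tau(\bar X)$ has constant term $1$ and its coefficient of $x^n$ is $a_1<0$. This contradicts Proposition~\ref{p:positive}.

\medskip\noindent\emph{Case 3: $Z$ has order $2n$.}
Orient $C$ so that $\partial\bar D=tu$. The group $H_1(\bar X)$ is free on $t$ and $c$. Fix $\zeta$ with $\zeta^n=-1$. Let $P_+$ and $P_-$ be the images of $\tau(\bar X)$ under $(t,c)\mapsto(x^n,x)$ and $(t,c)\mapsto(x^n,\zeta x)$. These maps send $u$ to $1$ and to $-1$ respectively.

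The curve $C/Z$ crosses $\bar D$ once. Applying (T1) to it gives
\[
f_0(t,1)+\bar sf_1(t,1)\doteq(1-[C/Z])\,J(t)
\]
for some polynomial $J$ in $t$ alone, which we normalise to have order $0$. Put $\varphi_0=f_0(x^n,-1)$ and $\varphi_1=(\zeta x)^rf_1(x^n,-1)$. Then, for some $\ell\ge1$,
\[
(1-x)P_+\doteq(1-x^\ell)J(x^n),\qquad (1-\zeta x)P_-\doteq\varphi_0+\varphi_1.
\]
Now apply (T2) to the exterior of $K\cup A\cup C$ and fill in $C$. The result is $(1-[C])\Delta_{K\cup A}$. The $n$ characters with $\chi(u)=1$ contribute $(1-[C])J^n$, and taking the other $n$ into account we obtain
\[
\Delta_{K\cup A}\doteq J(t)^n\bigl(\varphi_0^n-s(-\varphi_1)^n\bigr).
\]
As in Case 2, the orders of $\varphi_0$ and $\varphi_1$ differ by more than $n$. Setting $s=1$ and using \eqref{e:k}, we find integers $a_1,b_1$ such that
\[
J\doteq1+a_1t+O(t^2),\qquad \varphi_0+\varphi_1\doteq1+b_1x^n+O(x^{n+1}),\qquad n(a_1+b_1)=-k.
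\]

The lowest coefficient of $P_+$ is $1$, and $\tau(\bar X)$ has non-negative coefficients. So $\tau(\bar X)$ has a single monomial of lowest degree in $x$, which we normalise to be $1$. Then $P_+$ and $P_-$ both have constant term $1$, and each coefficient of $P_-$ is bounded in absolute value by the corresponding coefficient of $P_+$. The coefficient of $x^n$ is $b_1-1$ in $P_-$, and at most $a_1+1$ in $P_+$. Thus $a_1+b_1\ge0$, which contradicts $k\ge1$. Theorem~\ref{t:cyclic} is proved.

\section{Horoball patterns with a rotation of order three}\label{s:horoballs}

Throughout this section $G\subset\mathrm{PSL}_2(\C)$ is a non-arithmetic lattice with one cusp. We assume that $\infty$ is a cusp point whose stabiliser $P$ contains a rotation of order three. We normalise the translations in $P$ to be $\Lambda=\Z[\omega]$, where $\omega=e^{i\pi/3}$. The fixed points in $\C$ of the rotations of order three in $P$ are called \emph{centres}. They form a triangular lattice of spacing $1/\sqrt3$, which consists of three classes modulo $\Lambda$.

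Consider the $G$-translates of the horoball of height $1$ at $\infty$. For distinct cusp points $v,v'$ let $\lambda(v,v')=e^{d/2}$, where $d$ is the signed distance between their horoballs. The function $\lambda$ is $G$-invariant, takes finitely many values below any bound, and satisfies
\begin{equation}\label{e:lambda}
\lambda(v,v')=|v-v'|\,\lambda(\infty,v)\,\lambda(\infty,v')\qquad(v,v'\in\C).
\end{equation}
In particular, if $v'$ is the image of $v$ under a rotation of order three about a centre $o\ne v$, then
\begin{equation}\label{e:rotate}
\lambda(v,v')=\sqrt3\,|v-o|\,\lambda(\infty,v)^2.
\end{equation}
Let $w$ be the smallest value of $\lambda$ and $L$ the second smallest. Two cusp points are \emph{neighbours} if $\lambda(v,v')=w$. Let $N$ be the set of neighbours of $\infty$. By \eqref{e:lambda}, points of $N$ are at least $1/w$ apart, and so $w\ge1$.

We shall use an elementary fact.
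\begin{itemize}
\item[$(*)$] In a regular polygon of side $a$ and apothem $b$, a point at distance at least $R\ge a/2$ from every vertex lies within $b-\sqrt{R^2-a^2/4}$ of the barycentre.
\end{itemize}

\begin{Proposition}\label{p:N}
If $w<2$, then $w>1$ and $N$ is a single class of centres.
\end{Proposition}

\begin{proof}
First, $N$ is not the vertex set of a regular triangular or hexagonal tiling of side $1/w$. Otherwise the ideal triangles with pairwise neighbouring vertices would meet at angles $\pi/3$, respectively $2\pi/3$, around each of their edges. They would then include the faces of a regular honeycomb $\{3,3,6\}$ or $\{3,6,3\}$, whose stabiliser in $G$ is transitive on its edges. The symmetry groups of these honeycombs are arithmetic, so $G$ would be arithmetic.

Points of $N$ are more than $1/2$ apart, so the density bound for disc packings gives $|N/\Lambda|\le3$. Hence either $N$ consists of centres, or $N/\Lambda$ is a single free orbit of the rotation of order three.

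Assume the latter. Then $P$ contains no half-turn, for otherwise $N$ would be the set of midpoints of the edges of a unit triangular tiling, and these are $1/2$ apart. So $G$ acts simply transitively on ordered pairs of neighbours. Fix $z\in N$ and let $\iota$ be the unique element exchanging $z$ and $\infty$. The point $z$ lies in an equilateral triangle of side $1/\sqrt3$ whose vertices $c_1,c_2,c_3$ are centres. Put $d_i=\sqrt3\,w|z-c_i|$, numbered so that $1\le d_1\le d_2\le d_3$. Joining $z$ to its rotates about the $c_i$, and taking images under $P$, gives the Napoleon tiling. Its vertex set is $N$ and its tiles are triangles with sides among the $d_i/w$. So every point of $\C$ is within $d_3/(\sqrt3\,w)$ of $N$.

We claim that $d_2d_3<\sqrt3$. Rescale the triangle to have side $2$, so that the distances from $z$ to the vertices become $\delta_i=2d_i/w>d_i$. By the maximum principle it suffices to show that $\delta_2\delta_3\le\sqrt3$ on the three arcs bounding the part of the triangle where all $\delta_i\ge1$. This is clear if $\delta_2=1$ or $\delta_3=1$. On the arc $\delta_1=1$, let $\gamma\in[\sqrt3/2,1]$ be the cosine of the angle with the bisector at $c_1$. Then $(\delta_2\delta_3)^2=16\gamma^2-20\sqrt3\,\gamma+21\le3$, as required.

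If $d_2>1$, let $y$ be the image under $\iota$ of a rotate of $z$ about $c_2$. Then $\lambda(\infty,y)=wd_2$, so $y\notin N$. By \eqref{e:lambda}, $y$ is at distance at least $1/(wd_2)$ from $N$. This gives $d_2d_3\ge\sqrt3$, which is false. Therefore $d_1=d_2=1$, and $d_3>1$ by the first paragraph.

The edge from $z$ to $\infty$ now lies in exactly two regular ideal tetrahedra $Q_1,Q_2$ with pairwise neighbouring vertices, and $Q_i$ is invariant under the rotation about $c_i$. As $\iota$ permutes them, each also has a symmetry of order three in $G$ fixing $z$. So $G$ contains all the rotations of $Q_i$, including the half-turn that exchanges $z$ and $\infty$. This half-turn must be $\iota$, and its axis lies in the vertical plane through $z$ and $c_i$. Thus $z$ is the midpoint of $c_1$ and $c_2$. Then $d_1=w/2<1$, a contradiction.

So $N$ consists of centres. Suppose that it contains two classes. These form the vertices of a hexagonal tiling of side $1/\sqrt3$, and $w>\sqrt3$ by the first paragraph. Let $v,v'$ be adjacent vertices, let $h\in G$ send $v$ to $\infty$, and put $y=h(v')$. Then $\lambda(\infty,y)=w^2/\sqrt3$. The distance from $y$ to the centre $h(\infty)$ is $\sqrt3/w^2<1/\sqrt3$, so $y$ is not a centre. By \eqref{e:lambda}, $y$ is at distance at least $\sqrt3/w^2>\sqrt3/4$ from $N$. By $(*)$ it lies within $0.18$ of the barycentre of a hexagon, which is a centre. Now \eqref{e:rotate} gives $w\le0.18\,w^4/\sqrt3$, which is false for $w<2$.

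Hence $N$ is a single class, and $w\ne1$ by the first paragraph.
\end{proof}

\begin{Proposition}\label{p:cases}
If $w<2$, then one of the following holds.
\begin{itemize}
\item[\rm(a)] $w^2\ge2.9$ and $L\ge2.9$.
\item[\rm(b)] $w^2>10/3$ and $wL>4$.
\item[\rm(c)] $P$ is contained in a subgroup of index two of $G$.
\item[\rm(d)] $G$ preserves a tessellation by regular ideal dodecahedra.
\end{itemize}
\end{Proposition}

\begin{proof}
By Proposition~\ref{p:N} we may assume that $N=\Lambda$ and that $0$ is a centre. Then $G$ contains an element $\iota(z)=1/(Y_0z)$ with $|Y_0|=w^2$, and $\lambda(\infty,\iota v)=w|v|\lambda(\infty,v)$.

Two distinct points with a common neighbour have $\lambda\ge w^2$, and this value is attained. Thus $L\le w^2$, and no three points are pairwise neighbours. In particular the quantity \eqref{e:rotate} is always at least $L$.

\medskip\noindent\emph{Step 1: $L<w^2$.}
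Choose $v$ with $\lambda(\infty,v)=L$. It is not a neighbour of any point of $\Lambda$, so by \eqref{e:lambda} it is at distance at least $1/w$ from $\Lambda$. Hence $w^2\ge3$.

If $v$ is not a centre, then $(*)$ and \eqref{e:rotate} give
\[
\frac1L\le\frac12-\frac{\sqrt{3(4-w^2)}}{2w}<\frac12-\frac{2-w}{4}=\frac w4.
\]
So (b) holds if $w^2>10/3$. If $w^2\le10/3$, the first inequality gives $L>8$, and (a) holds.

Suppose that $v$ is a centre. We may take $|v|=1/\sqrt3$. The point $y=\iota(v)$ has modulus $R=\sqrt3/w^2$, and $\lambda(\infty,y)=wL/\sqrt3$.

If $w^2=3$, then $\lambda(\infty,y)=L$. So $y$ too is at distance at least $1/\sqrt3$ from $\Lambda$, and it is a centre. Hence $Y_0$ is three times a unit of $\Lambda$. The group $\langle P,\iota\rangle$ then normalises the congruence subgroup $\Gamma_0(3)$ of $\mathrm{PGL}_2(\Lambda)$. It has finite covolume, because the isometric discs of radius $1/\sqrt3$ about $\Lambda$ cover $\C$. This would make $G$ arithmetic.

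Therefore $w^2>3$ and $y$ is not a centre. By \eqref{e:rotate},
\begin{equation}\label{e:far}
|y-o|\ge R/L\quad\text{for every centre }o.
\end{equation}

Assume that $w^2\le10/3$ and $L<2.9$. Then $\lambda(\infty,y)<w^2$, so $y$ is not a neighbour of any point of $\Lambda$. By \eqref{e:lambda} it is at distance at least $R$ from $\Lambda$. Since $R^2\ge0.27$, it follows from $(*)$ that $y$ is within $0.15$ of a centre. But $R/L>0.17$, contradicting \eqref{e:far}. So (a) holds when $w^2\le10/3$.

Assume next that $w^2>10/3$ and $wL\le4$. The point $y$ lies in a sector of angle $\pi/3$ at $0$ bounded by rays through centres $o_1,o_2$ of modulus $1/\sqrt3$, with $o_1$ in the class of $v$. By \eqref{e:lambda}, $|y-o_1|\ge\sqrt3/L^2$. Let $\theta_i$ be the angle between $y$ and $o_i$, and put $p=3/w^2\in(3/4,9/10)$. We have $3|y-o_i|^2=(1-p)^2+4p\sin^2(\theta_i/2)$. Using \eqref{e:far} for $o_2$, we get $\sin(\theta_i/2)\ge S_i(p)$, where $S_i>0$ and
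\[
S_1(p)^2=\frac{81}{1024p^3}-\frac{(1-p)^2}{4p},\qquad
S_2(p)^2=\frac3{64}-\frac{(1-p)^2}{4p}.
\]
On this interval $S_1$ decreases and $S_2$ increases. Moreover
\[
S_1(5/6)>0.358,\quad S_2(3/4)>0.161,\quad S_1(9/10)>0.325,\quad S_2(5/6)>0.196.
\]
So $S_1+S_2>0.519$ on both sides of $5/6$. But $\theta_1+\theta_2=\pi/3$ implies $\sin(\theta_1/2)+\sin(\theta_2/2)\le2\sin(\pi/12)<0.518$. So (b) holds when $w^2>10/3$.

\medskip\noindent\emph{Step 2: $L=w^2$.}
We may assume that $w^2<2.9$, since otherwise (a) holds. After complex conjugation if necessary, some unit multiple $Y$ of $Y_0$ has $0\le\arg Y\le30^\circ$. Let $\eta=e^{i\pi/6}$ and $\phi=(1+\sqrt5)/2$. We claim that
\begin{equation}\label{e:list}
Y\in\{\,2,\ 1+\omega,\ 2+\omega,\ (1+\sqrt3)\eta,\ \phi^2\,\}.
\end{equation}
Suppose not. Let $\mathcal S$ be the set of pairs $(\varepsilon v,\lambda(\infty,v))$, where $v\in\C$ is a cusp point and $\varepsilon$ is a unit of $\Lambda$. It contains $(1,w)$. It is invariant under the action of units and translations on the first coordinate, and under $(v,l)\mapsto(1/(Yv),w|v|l)$ for $v\ne0$. Each $(v,l)\in\mathcal S$ satisfies:
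\begin{itemize}
\item[(i)] either $l\ge w^2$, or $l=w$ and $v\in\Lambda$;
\item[(ii)] either $v=o$ or $\sqrt3\,|v-o|\,l^2\ge w^2$, where $o=1/(1+\omega)$.
\end{itemize}
For $\varepsilon\in\{1,\omega\}$ put
\[
p_\varepsilon=Y-1-\varepsilon,\qquad
q_\varepsilon=Y^2-(2+\varepsilon)Y+1=p_\varepsilon^2+\varepsilon p_\varepsilon-\varepsilon.
\]
The operations above show in turn that $\mathcal S$ contains
\[
\Bigl(\frac1Y,w^2\Bigr),\quad
\Bigl(\frac1{Y-1},w|Y-1|\Bigr),\quad
\Bigl(\frac{Y-1}{Yp_\varepsilon},w^2|p_\varepsilon|\Bigr),\quad
\Bigl(\frac{p_\varepsilon}{q_\varepsilon},w|q_\varepsilon|\Bigr),
\]
the last provided that $q_\varepsilon\ne0$. Applying (ii) to the first two pairs gives
\begin{equation}\label{e:two}
|Y-1-\omega|\ge1,\qquad |Y-1|\,|Y-2-\omega|\ge1.
\end{equation}

We also have $|Y-2|\ge1$. Otherwise (i), applied to the third pair with $\varepsilon=1$, shows that $|Y-2|=1/w$ and that $|Y-1|/w$ is the modulus of a point of $\Lambda$. This modulus is positive and less than $w<\sqrt3$, so it is $1$. With $\rho=|Y|$, the identity $|Y-2|^2=2|Y-1|^2-\rho^2+2$ becomes $(\rho+1)(\rho^2-3\rho+1)=0$. Then $Y=\phi^2$, which was excluded.

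The open unit discs about $2$ and $1+\omega$ both contain the open segment from $1$ to $2+\omega$. So they cover the part of our sector where $1<|Y|<\sqrt7$. Hence $\sqrt7\le|Y|<2.9$ and $w>1.62$.

Next we show that $|q_\varepsilon|\ge w$. The roots of $q_1$ are $\phi^{\pm2}$. Those of $q_\omega$ are, to three decimals, $2.122+1.054i$ and $0.378-0.188i$. So $q_\varepsilon\ne0$. If $|q_\varepsilon|<w$, then (i) gives $|q_\varepsilon|=1$ and $p_\varepsilon/q_\varepsilon\in\Lambda$. As $0<|p_\varepsilon|<\sqrt3$ in our region, $|p_\varepsilon|=1$. Writing $p_\varepsilon=\varepsilon^{1/2}e^{i\theta}$, we get $|\varepsilon^{1/2}+2i\sin\theta|=1$. The solutions are $Y=1$, $3$, $2+\omega$ and $(\sqrt3\pm1)\eta$, and all of them are excluded.

Finally, divide the region into three polar rectangles. On each of them, the distance from $Y$ to any of the points involved is largest at a corner. Bounding the linear factors separately gives
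\[
\begin{array}{rl}
0^\circ\le\arg Y\le11^\circ:& |q_1|\le0.60\times2.53<1.62,\\[2pt]
11^\circ\le\arg Y\le25^\circ:& |Y-1|\,|Y-2-\omega|\le2.04\times0.47<1,\\[2pt]
25^\circ\le\arg Y\le30^\circ:& |q_\omega|\le0.56\times2.70<1.62.
\end{array}
\]
Each line contradicts \eqref{e:two} or $|q_\varepsilon|\ge w$. This proves \eqref{e:list}.

Every point of $\C$ is within $1/\sqrt3<1/w$ of $\Lambda$. So for any cusp point $v\ne\infty$, a translation followed by $\iota$ either sends $v$ to $\infty$ or decreases $\lambda(\infty,v)$. It follows that $G=\langle P,\iota\rangle$.

If $Y=\phi^2$, then $G$ lies in the group generated by the symmetries of $\Lambda$ and the inversion in the hemisphere of radius $1/\phi$ about $0$. This hemisphere meets the plane $\mathrm{Re}\,z=1/2$ at angle $\pi/5$. So that group is the Coxeter group $[5,3,6]$, and (d) holds.

In the other cases $Y$ is a non-unit in the ring of integers $\mathcal O$ of $\mathbb Q(\eta)$. The subgroup $\Gamma_0(Y)$ of $\mathrm{PGL}_2(\mathcal O)$ contains $P$ and is normalised by $\iota$. It does not contain $\iota$, since none of its elements sends $\infty$ to $0$. Its intersection with $G$ has index two, and (c) holds.
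\end{proof}

\section{Proof of Theorem~\ref{t:hidden}}\label{s:proof2}

Let $D$ be a reduced alternating diagram of $K$ without bigons. By Theorem~\ref{t:cyclic} it suffices to exclude hidden symmetries, so suppose that $K$ has some. It is not the figure-eight knot, so it is not arithmetic \cite{R}. The commensurator $G$ of $\Gamma$ in $\mathrm{PSL}_2(\C)$ is then a lattice with one cusp, of type $(3,3,3)$, $(2,3,6)$ or $(2,4,4)$ \cite[Proposition 9.1]{NR}. A knot complement covers no orbifold with a cusp of the last type \cite[Theorem 1.1]{H2}. Hence Section~\ref{s:horoballs} applies to $G$.

Identify each arc of $D$ with the fixed point of its Wirtinger generator. Since $D$ is alternating, each arc $b$ passes over exactly one crossing. We call the two arcs $a,a'$ ending there the \emph{children} of $b$, and call $b$ a \emph{parent} of each of them. Every arc has two parents. As $D$ is prime and has no bigons, its graph has no multiple edges. So, by Lemma~\ref{l:distinct}, the arc $b$, its children and its parents are five distinct points.

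The meridian fixing $b$, or its inverse, sends $a$ to $a'$. Thus $\lambda(b,a)=\lambda(b,a')$, and we denote this number by $\lambda_b$. Call $b$ \emph{short} if $\lambda_b=w$, and \emph{long} otherwise, in which case $\lambda_b\ge L$.

Fix a cusp point $\xi$ different from all the arcs, and put $g(v)=\lambda(\xi,v)^2$. After moving $b$ to $\infty$ by an element of $G$, formula \eqref{e:lambda} reads
\[
g(v)=\lambda(b,v)^2\,|\xi-v|^2\,g(b),
\]
and $a-a'$ is a non-zero element of $\Lambda$. Choose $\xi$ so that it is not the midpoint of $a$ and $a'$ for any $b$. Then
\begin{equation}\label{e:children}
g(a)+g(a')>\tfrac12\lambda_b^2\,g(b).
\end{equation}
Summing over $b$ counts each arc twice on the left, so $w<2$.

In the same coordinates, distinct neighbours $v_i$ of $b$ are at least $1$ apart, by Proposition~\ref{p:N}. For positive masses $m_i$, the formula for the moment of inertia gives
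\begin{equation}\label{e:masses}
\sum_i m_i\,g(v_i)\ge w^2g(b)\,\frac{\sum_{i<j}m_im_j}{\sum_im_i}.
\end{equation}
The short parents of $b$ are neighbours of $b$, and so are its children if $b$ is short. We now rule out the four cases of Proposition~\ref{p:cases}.

\medskip\noindent\emph{Case (a).}
To a parent $b$ and a child $a$ assign the number
\[
\Phi(b,a)=\begin{cases}g(a)-\frac38g(b)&\text{if $b$ is short,}\\[2pt] \frac7{20}g(a)&\text{if $b$ is long.}\end{cases}
\]
We show that each arc $b$, with children $a,a'$ and parents $e,e'$, satisfies
\[
\Phi(b,a)+\Phi(b,a')>\Phi(e,b)+\Phi(e',b).
\]
This is absurd, since the two sides have the same sum over $b$.

Scale so that $g(b)=1$, and let $j$ be the number of short parents of $b$. Let $B$ be the left-hand side plus $\frac38$ times the sum of $g$ over these parents. We need $B>0.7$, $B>1.35$ and $B>2$ for $j=0,1,2$ respectively.

If $b$ is short, give mass $1$ to its children and mass $\frac38$ to its short parents. By \eqref{e:children} and \eqref{e:masses} we have, in the three cases,
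\[
B>\tfrac12w^2-\tfrac34\ge0.7,\qquad
B\ge\tfrac{14}{19}w^2-\tfrac34>1.38,\qquad
B\ge\tfrac{169}{176}w^2-\tfrac34>2.03.
\]
If $b$ is long, then $B>\frac7{40}L^2>1.47$. When $j=2$ the parents contribute a further $\frac3{16}w^2>0.54$ at least. The inequality therefore holds in all cases.

\medskip\noindent\emph{Case (b).}
Let $\mu$ be the maximum of $g$ over the arcs that are long or have a short parent. By \eqref{e:children} every short arc has $g\le4\mu/w^2$, and so does every long arc, since $w<2$. Using \eqref{e:children} again, a long arc has $g<16\mu/(w^2L^2)<\mu$. If $b$ is short and has a short parent, then \eqref{e:masses} with three equal masses gives
\[
w^2g(b)\le2\mu+4\mu/w^2<w^2\mu.
\]
So the maximum is not attained, a contradiction.

\medskip\noindent\emph{Case (c).}
A subgroup of index two containing $P$ is normal. It therefore contains all the meridians, and so it contains $\Gamma$. But $G=\Gamma P$, because $\Gamma$ is transitive on the cusp points.

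\medskip\noindent\emph{Case (d).}
The complement of $K$ decomposes into regular ideal dodecahedra, so $K$ is one of the two dodecahedral knots \cite{H1}. Each of these has a reduced alternating diagram obtained from the graph of the dodecahedron by doubling the edges of a perfect matching \cite{AR}. At the crossing moved by a flype, the doubled edge leads into one of the two adjacent tangles. That tangle is cut off by at most three edges of the dodecahedron, so it is a single crossing, unless the other tangle is empty. Hence flypes do not change the diagram. By \cite{MT}, $D$ has a bigon, contrary to the hypothesis.

\medskip
All four cases are impossible, and Theorem~\ref{t:hidden} follows.

\end{document}
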